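\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ps}{ps}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Abelian Dyck paths and principal specialization]{Chromatic symmetric functions of abelian Dyck paths\\ and principal specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An identity of Guay-Paquet expands the $q$-chromatic symmetric function of an abelian Dyck path in those of rectangular shapes, with $q$-hit numbers as coefficients. Proofs have been published by Colmenarejo--Morales--Panova, Lee--Soh and Nadeau--Tewari. We give a short proof from the definitions. In the abelian case no color is used three times, and this forces the function to be determined by its principal specializations. These are products of $q$-integers, and for them the identity is the classical $q$-Worpitzky identity of a Ferrers board. Neither the modular law nor any auxiliary algebra is needed. The same argument gives the Abreu--Nigro expansion in the elementary basis.
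\end{abstract}

\maketitle

\textsc{keywords}: chromatic symmetric functions, abelian Dyck paths, $q$-hit numbers, principal specialization.

\section{Introduction}

Stanley's chromatic symmetric function \cite{St} and its $q$-analogue, due to Shareshian and Wachs \cite{SW}, usually carry far more information than the chromatic polynomial. For the graphs of Dyck paths, their study has been driven by the $e$-positivity conjecture of Stanley and Stembridge \cite{StSt}, which Hikita proved at $q=1$ \cite{Hi}. The \emph{abelian} paths were understood earlier \cite{AN,CH,HP}, and for them there are exact formulas in terms of rook placements.

This note derives these formulas from the fact that, for an abelian path, a $q$-analogue of the chromatic polynomial already determines the whole symmetric function.

\subsection{Definitions and main results}

For a graph $G$ on the vertices $1,\dots,N$, set
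\[
X_G({\bf x},q)=\sum_{\kappa}q^{\asc(\kappa)}x_{\kappa(1)}\cdots x_{\kappa(N)}.
\]
Here $\kappa$ runs over the proper colorings of $G$ by positive integers, and $\asc(\kappa)$ counts the edges $\{u,v\}$ with $u<v$ and $\kappa(u)<\kappa(v)$. We call $G$ a \emph{Dyck graph} if, whenever $u<v<w$ and $\{u,w\}$ is an edge, $\{u,v\}$ and $\{v,w\}$ are edges too.

Write $\lambda\subset n\times m$ if the partition $\lambda$ has at most $n$ rows and at most $m$ columns. Put $N=m+n$, and $\lambda_i=0$ for $i>\ell(\lambda)$. The graph $G(\lambda)$ of the abelian Dyck path cut out by $\lambda$ is the complete graph on $1,\dots,N$ with the edge $\{j,N+1-i\}$ deleted for each cell $(i,j)$ of $\lambda$. In other words,
\begin{equation}\label{eq:graph}
\text{the smaller neighbors of the vertex $N+1-i$ are }\lambda_i+1,\ \dots,\ N-i\qquad(1\le i\le N).
\end{equation}
It is a Dyck graph, and both $\{1,\dots,m\}$ and $\{m+1,\dots,N\}$ are cliques. We abbreviate $X_{G(\lambda)}({\bf x},q)$ to $X_\lambda$.

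Let $[y]=(1-q^y)/(1-q)$, $[y]_k=[y][y-1]\cdots[y-k+1]$ and $[k]!=[k]_k$. The $q$-hit numbers $H_j^{m,n}(\lambda)$ and $H_j^m(\lambda)=H_j^{m,m}(\lambda)$ are those of Colmenarejo, Morales and Panova \cite{CMP}, recalled in Definition~\ref{def:hit}. Our main purpose is to give a short proof of the following identity, in which $m^j\subset n\times m$ is the rectangle with $j$ rows of length $m$.

\begin{theorem}[Guay-Paquet \cite{GP}; {\cite[Thm.~1.3]{CMP}}]\label{thm:GP}
If $n\le m$ and $\lambda\subset n\times m$, then
\[
X_\lambda=\frac1{[m]_n}\sum_{j=0}^nH_j^{m,n}(\lambda)\,X_{m^j}.
\]
\end{theorem}

The same lemmas give the other expansion proved in \cite{CMP}.

\begin{theorem}[Abreu--Nigro \cite{AN}; {\cite[Thm.~1.2]{CMP}}]\label{thm:AN}
If $\lambda\subset n\times m$, $N=m+n$ and $k=\ell(\lambda)\le\lambda_1$, then
\[
X_\lambda=[k]!\,H_k^{N-k}(\lambda)\,e_{N-k,k}+\sum_{r=0}^{k-1}q^r\,[r]!\,[N-2r]\,H_r^{N-r-1}(\lambda)\,e_{N-r,r}.
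\]
\end{theorem}

\subsection{Earlier methods and the present one}

The proof of Theorem~\ref{thm:GP} in \cite{CMP} is an induction on the number of variables. It depends on three summation identities for $q$-hit numbers, each deduced from an identity for $q$-rook numbers. The other proofs go through the \emph{modular law}, a three-term linear relation among the $X_G$. Guay-Paquet's unpublished argument uses dual bases (see \cite[\S7.3]{CMP}). Lee and Soh \cite{LS} write down the coefficients explicitly and verify the modular law for them.

The shortest earlier proof we know is that of Nadeau and Tewari \cite{NT}. They regard the modular law as the presentation of a down-up algebra, count dimensions with its PBW theorem, and map it to the $q$-Klyachko algebra. They then use the squarefree basis of that algebra and an identification of certain remixed Eulerian numbers with $q$-hit numbers. Their conclusion is more general than Theorem~\ref{thm:GP}; see Section~\ref{sec:final}.

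We instead evaluate both sides at ${\bf x}=(q^{t-1},\dots,q,1,0,\dots)$. Coloring the vertices in order turns each $X_\lambda$ into a product (Lemma~\ref{lem:product}). The products satisfy the required relation (Lemma~\ref{lem:hit}), and the evaluations lose no information (Lemma~\ref{lem:injective}).

The first two of these facts are known. The product formula is in Haglund, Oh and Yoo \cite[Prop.~2.6]{HOY}, who also connect it with $q$-rook and $q$-hit numbers. In another normalization it goes back to the proof of \cite[Prop.~3.3]{AN}; see \cite[\S2.3]{Ka}. Lemma~\ref{lem:hit} is a form of an identity of Garsia--Remmel \cite{GR} and Haglund \cite{Ha}. The Klyachko monomial attached to $\lambda$ in \cite{NT} plays a role parallel to that of our product. Closest to our method is the work of Kafidov \cite{Ka}, who computes $e$-coefficients from this specialization by triangular interpolation when $\lambda$ has at most three rows or columns. He takes the support of the $e$-expansion from Theorem~\ref{thm:AN}.

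What we add is the observation that the specialization can be seen to be faithful before any expansion is known, and that both theorems then follow directly. We include proofs of all the known facts that we use, so that no work is left to the references.

\subsection{Organization}

Section~\ref{sec:rook} contains the rook theory we need. Theorem~\ref{thm:GP} is proved in Section~\ref{sec:GP} and Theorem~\ref{thm:AN} in Section~\ref{sec:AN}. Section~\ref{sec:final} describes the limits of the method.

\section{Background on $q$-rook and $q$-hit numbers}\label{sec:rook}

Expressions such as $[y+a]_k$ are regarded as polynomials in $q^y$ over $\mathbb Q(q)$. The computations in this section use only the rule $[a+b]=[a]+q^a[b]$.

\subsection{$q$-rook numbers}

Draw $\lambda$ with its longest row on top. For a placement $p$ of non-attacking rooks on $\lambda$, let $\inv(p)$ count the empty cells of $\lambda$ that have no rook to their right in the same row and no rook below them in the same column. The \emph{$q$-rook number} $R_k(\lambda)$ is the sum of $q^{\inv(p)}$ over the placements of $k$ rooks.

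\begin{proposition}[Garsia--Remmel \cite{GR}]\label{prop:GR}
For every $\ell\ge\ell(\lambda)$,
\[
\sum_{k=0}^{\ell}R_k(\lambda)\,[y]_{\ell-k}=\prod_{i=1}^{\ell}[y+\lambda_i-\ell+i].
\]
\end{proposition}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. A placement of $k$ rooks on $\mu=(\lambda_2,\lambda_3,\dots)$ leaves $\lambda_1-k$ cells of the top row free. Leaving that row empty multiplies the weight by $q^{\lambda_1-k}$, and the ways to add a rook to it contribute $[\lambda_1-k]$ in total. So the left side equals
\[
\sum_{k=0}^{\ell-1}R_k(\mu)\Bigl(q^{\lambda_1-k}[y]_{\ell-k}+[\lambda_1-k]\,[y]_{\ell-1-k}\Bigr)
=[y+\lambda_1-\ell+1]\sum_{k=0}^{\ell-1}R_k(\mu)\,[y]_{\ell-1-k}.\qedhere
\]
\end{proof}

\subsection{$q$-hit numbers}

\begin{definition}[{\cite[Def.~2.3]{CMP}}]\label{def:hit}
For $n\le m$ and $\lambda\subset n\times m$, the \emph{$q$-hit numbers} are given by
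\begin{equation}\label{eq:hit}
\sum_{j=0}^nH_j^{m,n}(\lambda)\,z^j=\frac{q^{-|\lambda|}}{[m-n]!}\sum_{i=0}^nR_i(\lambda)\,[m-i]!\prod_{s=0}^{i-1}\bigl(q^mz-q^{m-s}\bigr).
\end{equation}
\end{definition}

In \cite{CMP} the last product is written as $(-1)^iq^{mi-\binom i2}(z;q)_i$. Note that $H_j^{m,n}(\lambda)=0$ for $j>\ell(\lambda)$, since $R_i(\lambda)=0$ for $i>\ell(\lambda)$.

For $m\ge\ell(\lambda)$ define
\[
\Phi_m(y;\lambda)=q^{-|\lambda|}\prod_{i=1}^m[y+\lambda_i-m+i],
\qquad\text{so that}\qquad
\Phi_m(y;m^j)=q^{-mj}\,[y+j]_m .
\]
These products satisfy the relation of Theorem~\ref{thm:GP}.

\begin{lemma}[{cf.\ \cite{GR,Ha}}]\label{lem:hit}
If $n\le m$ and $\lambda\subset n\times m$, then
\[
[m]_n\,\Phi_m(y;\lambda)=\sum_{j=0}^nH_j^{m,n}(\lambda)\,\Phi_m(y;m^j).
\]
\end{lemma}

\begin{proof}
Let $E$ be the shift operator $f(y)\mapsto f(y+1)$. For $p\ge1$,
\[
(E-q^p)\,[y]_p=[y]_{p-1}\bigl([y+1]-q^p[y+1-p]\bigr)=[p]\,[y]_{p-1}.
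\]
Put $z=q^{-m}E$ in \eqref{eq:hit} and apply both sides to $[y]_m$. On the left, $z^j$ produces $\Phi_m(y;m^j)$. On the right, $(E-q^{m-i+1})\cdots(E-q^m)$ produces $[m]_i\,[y]_{m-i}$. Hence the right side becomes $[m]_n\,q^{-|\lambda|}\sum_iR_i(\lambda)[y]_{m-i}$, which is $[m]_n\Phi_m(y;\lambda)$ by Proposition~\ref{prop:GR}.
\end{proof}

\section{The Guay-Paquet identity}\label{sec:GP}

We begin with a small case of the relation to be transferred from products to symmetric functions.

\begin{example}
For $\lambda=(2,1)\subset2\times3$, the $q$-hit numbers are $1$, $2q+2q^2$ and $q^3$, and $\Phi_3(y;\lambda)=q^{-3}[y]^3$. Lemma~\ref{lem:hit} is then the $q$-Worpitzky identity
\[
[3][2]\,[y]^3=q^3\,[y]_3+(2q+2q^2)\,[y+1]_3+[y+2]_3 .
\]
The proof below lifts it to $[3][2]\,X_{21}=X_{3^0}+(2q+2q^2)X_{3^1}+q^3X_{3^2}$.
\end{example}

For an integer $t\ge0$, let $\ps_t$ be the \emph{principal specialization} that sets $x_c=q^{t-c}$ for $c\le t$ and $x_c=0$ for $c>t$.

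\begin{lemma}[{cf.\ \cite{AN,HOY}}]\label{lem:product}
Let $G$ be a Dyck graph in which the vertex $v$ has $a_v$ smaller neighbors. Then
\[
\ps_t(X_G)=\prod_{v=1}^Nq^{a_v}\,[t-a_v].
\]
\end{lemma}

\begin{proof}
Color the vertices in increasing order with colors from $\{1,\dots,t\}$. The smaller neighbors of $v$ form a clique, so they have received a set $S$ of $a_v$ distinct colors. Giving $v$ a color $c\notin S$ multiplies the weight by $q$ to the power
\[
(t-c)+\#\{s\in S:s<c\}=a_v+\#\{c'\notin S:c<c'\le t\}.
\]
As $c$ runs over the available colors, the last count takes each of the values $0,1,\dots,t-a_v-1$ once. So this step multiplies the total weight by $q^{a_v}[t-a_v]$, whatever the earlier colors were.
\end{proof}

For $G(\lambda)$ we have $a_{N+1-i}=N-i-\lambda_i$ by \eqref{eq:graph}. Thus, for $0\le s\le N-\ell(\lambda)$,
\begin{equation}\label{eq:ps}
\ps_t(X_\lambda)=q^{\binom N2}\,\Phi_N(t;\lambda)=q^{\binom N2}\,[t]_s\,\Phi_{N-s}(t-s;\lambda),
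\end{equation}
where the second equality splits off the last $s$ factors, in which $\lambda_i=0$.

Let $V_N$ be the space of homogeneous symmetric functions of degree $N$ over $\mathbb Q(q)$ in which no variable has exponent greater than $2$.

\begin{lemma}\label{lem:V}
If $\lambda\subset n\times m$ and $N=m+n$, then $X_\lambda\in V_N$.
\end{lemma}

\begin{proof}
Two cliques cover the vertices of $G(\lambda)$, so each color is used at most twice.

Symmetry is \cite[Thm.~4.5]{SW}, and we recall the argument given there. Fix a color $c$. In a proper coloring, the vertices colored $c$ or $c+1$ span no triangle, so in a Dyck graph only consecutive ones among them can be adjacent. They therefore induce a disjoint union of increasing paths, along which the two colors alternate. Exchange $c$ and $c+1$ on each path with an odd number of vertices. Half the edges of such a path are ascents, both before and after, and no other edge changes its status. This involution preserves $\asc$ and exchanges the exponents of $x_c$ and $x_{c+1}$.
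\end{proof}

\begin{lemma}\label{lem:injective}
If $f\in V_N$ and $\ps_t(f)=0$ for all $t\ge0$, then $f=0$.
\end{lemma}

\begin{proof}
Suppose that $f\ne0$, and let $t$ be the least number of distinct variables in a monomial of $f$. The only partition of $N$ into $t$ parts of size at most $2$ is $\nu=2^{N-t}1^{2t-N}$. So $f(x_1,\dots,x_t,0,\dots)$ is a nonzero multiple of the monomial symmetric polynomial $m_\nu(x_1,\dots,x_t)$. Since $\ps_t(m_\nu)$ is a nonempty sum of powers of $q$, we get $\ps_t(f)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GP}]
By Lemma~\ref{lem:V}, the function $f=[m]_nX_\lambda-\sum_jH_j^{m,n}(\lambda)X_{m^j}$ lies in $V_N$. By \eqref{eq:ps} with $s=n$ and Lemma~\ref{lem:hit},
\[
\ps_t(f)=q^{\binom N2}\,[t]_n\Bigl([m]_n\,\Phi_m(t-n;\lambda)-\sum_{j=0}^nH_j^{m,n}(\lambda)\,\Phi_m(t-n;m^j)\Bigr)=0
\]
for every $t$. Hence $f=0$ by Lemma~\ref{lem:injective}.
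\end{proof}

\section{The Abreu--Nigro expansion}\label{sec:AN}

Nothing in this section is needed for Theorem~\ref{thm:GP}. Let $k=\ell(\lambda)\le\lambda_1$, and note that $k\le\lambda_1\le N-k$. We expand $\Phi_N(t;\lambda)$ in the polynomials
\[
B_j=[t]_j\,[t]_{N-j}\qquad(0\le j\le k),
\]
which are proportional to the specializations of the $e_{N-j,j}$.

\begin{lemma}\label{lem:basis}
For $0\le a\le b\le k$, let $W_{a,b}$ be the space of polynomials in $q^t$ of degree at most $N$ that are divisible by $[t]_a[t]_{N-b}$. Then $B_a,\dots,B_b$ is a basis of $W_{a,b}$.
\end{lemma}

\begin{proof}
The space has dimension $b-a+1$ and contains these polynomials. They are independent because $B_j$ vanishes at $t=0,\dots,N-j-1$ and not at $t=N-j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AN}]
For $0\le s\le k$, the shape $\lambda$ fits in the square board of side $N-s$. Equation \eqref{eq:ps} and Lemma~\ref{lem:hit} for that board give
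\begin{equation}\label{eq:T}
\Phi_N(t;\lambda)=\frac1{[N-s]!}\sum_{j=0}^kq^{-(N-s)j}\,H_j^{N-s}(\lambda)\,T_{s,j},
\end{equation}
where
\[
T_{s,j}=[t]_s\,[t-s+j]_{N-s}=[t]_{N-j}\,[t-s+j]_j .
\]
The last form shows that $T_{s,j}\in W_{0,j}$, and that $T_{s,j}\in W_{s,j}$ when $j\ge s$. In particular we can write $\Phi_N(t;\lambda)=\sum_{r=0}^k\gamma_rB_r$.

Lemma~\ref{lem:product} for the complete graph, whose function is $[r]!\,e_r$, gives $\ps_t(e_r)=q^{\binom r2}[t]_r/[r]!$. Also $e_{N-r,r}\in V_N$ and $\binom N2-\binom r2-\binom{N-r}2=r(N-r)$. So \eqref{eq:ps} and Lemmas~\ref{lem:V} and~\ref{lem:injective} imply
\begin{equation}\label{eq:e}
X_\lambda=\sum_{r=0}^kq^{r(N-r)}\,[r]!\,[N-r]!\,\gamma_r\,e_{N-r,r}.
\end{equation}

To find $\gamma_k$, take $s=k$ in \eqref{eq:T}. The terms with $j<k$ do not involve $B_k$, and $T_{k,k}=B_k$. Hence
\[
\gamma_k=\frac{q^{-(N-k)k}}{[N-k]!}\,H_k^{N-k}(\lambda).
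\]

To find $\gamma_r$ for $r<k$, take $s=r+1$. The terms with $j<r$ lie in $W_{0,r-1}$ and those with $j>r$ lie in $W_{r+1,k}$, so only $T_{r+1,r}=[t]_{N-r}[t-1]_r\in W_{0,r}$ involves $B_r$. Since $B_0,\dots,B_{r-1}$ vanish at $t=N-r$, the coefficient of $B_r$ in $T_{r+1,r}$ is the value of $T_{r+1,r}/B_r$ there, namely $[N-2r]/[N-r]$. Hence
\[
\gamma_r=\frac{q^{-(N-r-1)r}\,[N-2r]}{[N-r]!}\,H_r^{N-r-1}(\lambda).
\]
Substituting these values in \eqref{eq:e} gives the theorem.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Beyond abelian paths}

The bound on the exponents in Lemma~\ref{lem:injective} cannot be dropped. On four vertices, the Dyck graphs with edge sets $\{12,34\}$ and $\{23,34\}$ have the same principal specializations by Lemma~\ref{lem:product}, but $x_1^3x_2$ occurs only in the function of the second.

Guay-Paquet's relation also holds locally, for an abelian subpath of an arbitrary Dyck path \cite[Thm.~1.1]{NT}. That extension is not part of Theorem~\ref{thm:GP} as stated in \cite{CMP}, and our argument does not prove it.

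\subsection{A bijective proof}

Lemma~\ref{lem:injective} is a triangularity argument, so it does not supply the bijection between colorings and rook placements requested in \cite[\S7.3]{CMP}.

\begin{thebibliography}{CMP}

\bibitem[AN]{AN} A.~Abreu and A.~Nigro, \emph{Chromatic symmetric functions from the modular law}, J. Combin. Theory Ser. A \textbf{180} (2021), 105407.

\bibitem[CH]{CH} S.~Cho and J.~Huh, \emph{On $e$-positivity and $e$-unimodality of chromatic quasisymmetric functions}, SIAM J. Discrete Math. \textbf{33} (2019), 2286--2315.

\bibitem[CMP]{CMP} L.~Colmenarejo, A.~H. Morales and G.~Panova, \emph{Chromatic symmetric functions of Dyck paths and $q$-rook theory}, European J. Combin. \textbf{107} (2023), 103595; arXiv:2104.07599.

\bibitem[GR]{GR} A.~M. Garsia and J.~B. Remmel, \emph{$Q$-counting rook configurations and a formula of Frobenius}, J. Combin. Theory Ser. A \textbf{41} (1986), 246--275.

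\bibitem[GP]{GP} M.~Guay-Paquet, \emph{Rook relations between chromatic quasisymmetric functions}, unpublished notes (2020), as reported in \cite{CMP,NT}.

\bibitem[Ha]{Ha} J.~Haglund, \emph{$q$-rook polynomials and matrices over finite fields}, Adv. in Appl. Math. \textbf{20} (1998), 450--487.

\bibitem[HOY]{HOY} J.~Haglund, J.~Oh and M.~Yoo, \emph{$\alpha$-chromatic symmetric functions}, arXiv:2407.06965.

\bibitem[HP]{HP} M.~Harada and M.~Precup, \emph{The cohomology of abelian Hessenberg varieties and the Stanley--Stembridge conjecture}, Algebr. Comb. \textbf{2} (2019), 1059--1108.

\bibitem[Hi]{Hi} T.~Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem[Ka]{Ka} B.~Kafidov, \emph{Log-concavity of elementary coefficients for low-rank abelian Hessenberg graphs, with a counterexample in general}, arXiv:2607.20595.

\bibitem[LS]{LS} S.~J. Lee and S.~K.~Y. Soh, \emph{Explicit formulas for $e$-positivity of chromatic quasisymmetric functions}, arXiv:2201.13080.

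\bibitem[NT]{NT} P.~Nadeau and V.~Tewari, \emph{Down-up algebras and chromatic symmetric functions}, arXiv:2208.04175.

\bibitem[SW]{SW} J.~Shareshian and M.~L. Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. \textbf{295} (2016), 497--551.

\bibitem[St]{St} R.~P. Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. \textbf{111} (1995), 166--194.

\bibitem[SS]{StSt} R.~P. Stanley and J.~R. Stembridge, \emph{On immanants of Jacobi--Trudi matrices and permutations with restricted position}, J. Combin. Theory Ser. A \textbf{62} (1993), 261--279.

\end{thebibliography}

\end{document}
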